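\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gb}{\overline G}
\newcommand{\ZN}{\overline Z^{(N)}}
\newcommand{\DN}{D^{(N)}}
\newcommand{\ind}[1]{\mathbf 1(#1)}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A Short Proof of the Mean-field Limit for Load-Balancing Networks with General Service Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ parallel queues with general service times under the $SQ(2)$ policy, which sends each job to the shorter of two randomly sampled queues. A theorem of Aghajani, Li and Ramanan states that the scaled state of this network converges almost surely to the unique solution of a system of integro-differential equations, the hydrodynamic PDE. We give a short, self-contained proof. The finite network satisfies an integrated form of the PDE up to a small error, and the integrated equations are Lipschitz stable. The scaled states therefore form a Cauchy sequence, and existence, uniqueness and convergence follow from one estimate. No measure-valued processes, tightness arguments or renewal theory are needed. The proof also gives a rate of convergence, and extends to $SQ(d)$ and to non-Poisson arrivals.
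\end{abstract}

\section{Introduction}\label{sec_intro}

In a large server farm, a dispatcher cannot afford to inspect every queue before placing a job. The $SQ(d)$, or supermarket, algorithm inspects only $d$ queues, chosen at random, and uses the shortest of them. When service times are exponential, the fractions of queues holding at least $\ell$ jobs converge, as the number $N$ of servers grows, to the solution of a system of ordinary differential equations \cite{VDK96,Mit01}. A limit of this kind has a short proof by the method of Kurtz \cite{Kur70}: the finite system satisfies the limit equation up to a small martingale, and Gronwall's inequality controls the effect of that martingale.

For other service distributions, the state must also record the ages of the jobs in service. Aghajani, Li and Ramanan \cite{ALR15} found a descriptor $Z_\ell(t,r)$ that does so and whose limit obeys a closed system, the hydrodynamic PDE. This system contains the boundary derivative $\partial_rZ_\ell(t,0)$, which is not continuous in the uniform norm, so Kurtz's argument does not apply as it stands. We show that it does apply once the time integral of this derivative is treated as a second unknown.

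\subsection{Prior Work}

The main result of \cite{ALR15} consists of a uniqueness theorem and a convergence theorem (Theorems 4.1 and 4.2 there; see also \cite{ALR17}). Uniqueness is proved in \cite{ALR15} by solving a renewal equation and estimating the renewal density. Convergence is deferred to companion work, and the only proof of the hydrodynamic limit that we know is the sixty-page paper of Aghajani and Ramanan \cite{AR19}. It represents the network by interacting measure-valued processes, computes compensators, proves renewal estimates and relative compactness, identifies the subsequential limits, and proves uniqueness for the measure-valued equations. That paper treats a richer state and allows unbounded hazard rates. Our subject is the theorem of \cite{ALR15}, in which the hazard rate is bounded.

A different approach, based on the set of servers that can influence a given queue, is taken by Bramson, Lu and Prabhakar \cite{BLP12} and by Fittipaldi, Jonckheere and L\'opez \cite{FJL18}. Their results concern asymptotic independence and the law of a tagged queue rather than the hydrodynamic PDE.

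Several of our ingredients are borrowed. The cumulative departure functions, the integration by parts and the weights $2^{-\ell}$ all appear in the uniqueness proof of \cite[Section 5.1]{ALR15}, and the routing probabilities are computed in \cite[Section 5.3]{ALR15}. Compensating departures by hazard rates is central to \cite{KR11,AR19}. The use of exponential martingales in Kurtz's method is explained by Darling and Norris \cite{DN08}. Reed \cite{Ree09} analyzes the $G/GI/N$ queue in a similar spirit, through the continuity of a convolution equation in its input.

\subsection{Our Contributions}

\begin{enumerate}
\item We replace the uniqueness proof by a shorter argument that gives a stronger conclusion, namely Lipschitz stability (Lemma \ref{lem_stab}). Eliminating $Z_\ell(t,0)$ between the PDE and its boundary condition leaves an identity to which Gronwall's inequality applies directly.
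\item We apply this estimate to the finite networks themselves. Along each line $t+r=x$, the descriptor is a scalar jump process whose drift is the one prescribed by the PDE (Lemma \ref{lem_noise}). The Cauchy property then takes the place of the measure-valued limit theorem.
\item We obtain the conclusions of \cite[Theorems 4.1 and 4.2]{ALR15} under weaker hypotheses, together with an almost sure error bound.
\end{enumerate}

From probability theory, the proof of the two theorems uses only the formula for the intensity of a marked point process, the maximal inequality for nonnegative supermartingales and the Borel--Cantelli lemma.

Sections \ref{sec_model} and \ref{sec_pde} describe the network and the PDE. The results are stated in Section \ref{sec_main} and proved in Section \ref{sec_proof}. Section \ref{sec_disc} comments on the scope of the method.

\section{A Load Balancing Network}\label{sec_model}

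\subsection{Model Description}

There are $N$ servers. Each has an unlimited buffer, serves its jobs in order of arrival, and works whenever it has a job. Let $E^{(N)}(t)$ count the arrivals up to time $t$. An arriving job samples two servers independently and uniformly, and joins the one with fewer jobs, a tie being settled by a fair coin. Service times are i.i.d.\ with distribution function $G$, and $\Gb\doteq1-G$.

We write $X^{(N),i}(t)$ for the number of jobs at server $i$, and $a^{(N),i}(t)$ for the \emph{age} of the job in service there, that is, the service it has received so far. An idle server is given age $0$. Both processes are right-continuous, and the initial queue lengths are finite.

The ages at time $0$ have their usual meaning. Given the initial lengths and ages, the residual times of the jobs in service are independent, and that of a job of age $a$ exceeds $r$ with probability
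\[
\psi(a,r)\doteq\frac{\Gb(a+r)}{\Gb(a)} .
\]
The arrival process, the routing choices and the service times of all other jobs are independent of one another and of these initial data. The networks for different $N$ are defined on one probability space, and may depend on each other in any way.

\subsection{The State Descriptor}

The scaled descriptor of \cite{ALR15} is
\begin{equation}\label{def_Z}
\ZN_\ell(t,r)\doteq\frac1N\sum_{i=1}^N\ind{X^{(N),i}(t)\ge\ell}\,\psi\big(a^{(N),i}(t),r\big),\qquad \ell\ge1,\quad t,r\ge0 .
\end{equation}
In particular, $\ZN_\ell(t,0)$ is the fraction of queues of length at least $\ell$.

\subsection{Assumptions}

\begin{assumption}[Arrival Process]\label{asm_arr}
$E^{(N)}$ is a Poisson process of rate $Nc_N\lambda(\cdot)$, where $\lambda\ge0$ is locally integrable and the positive constants $c_N$ tend to $1$. We set $\Lambda(t)\doteq\int_0^t\lambda(u)\,du$.
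\end{assumption}

\begin{assumption}[Service Distribution]\label{asm_serv}
$G$ has a density $g$, and the hazard rate $h\doteq g/\Gb$ is bounded by a constant $H$.
\end{assumption}

It follows that $\Gb>0$ and $g\le H$, and that $\psi(a,r)=\exp(-\int_a^{a+r}h)$ takes values in $[0,1]$ and is $H$-Lipschitz in $r$.

\begin{assumption}[Initial Condition]\label{asm_init}
Almost surely, the limit $Z^0_\ell(r)\doteq\lim_N\ZN_\ell(0,r)$ exists for all $\ell\ge1$ and $r\ge0$. It may be random.
\end{assumption}

\begin{remark}
These conditions follow from Assumptions I, II and III.a of \cite{ALR15}; for the last, take the test function there to be $\psi(\cdot,r)$. We do not need the service time to have a finite mean, nor any bound on the expected initial number of jobs.
\end{remark}

\section{The Hydrodynamic PDE}\label{sec_pde}

Given functions $Z=(Z_\ell;\ell\ge1)$ on $[0,\infty)^2$, define the routing terms
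\begin{equation}\label{def_A}
\begin{aligned}
A_1(t,r)&\doteq\big(1-Z_1(t,0)^2\big)\Gb(r),\\
A_\ell(t,r)&\doteq\big(Z_{\ell-1}(t,0)+Z_\ell(t,0)\big)\big(Z_{\ell-1}(t,r)-Z_\ell(t,r)\big),\qquad\ell\ge2 .
\end{aligned}
\end{equation}

\begin{definition}\label{def_pde}
A sequence $Z$ of Borel functions with $|Z_\ell|\le1$ is a \emph{solution} of the hydrodynamic PDE with data $(\lambda,Z^0)$ if each right derivative $\partial_rZ_\ell(u,0)$ exists for almost every $u$ and is locally integrable in $u$, and if, for all $\ell\ge1$ and $t,r\ge0$,
\begin{align}
Z_\ell(t,r)&=Z^0_\ell(t+r)-\int_0^t\Gb(t+r-u)\,\partial_rZ_{\ell+1}(u,0)\,du+\int_0^t\lambda(u)A_\ell(u,t+r-u)\,du,\label{pde1}\\
Z_\ell(t,0)&=Z^0_\ell(0)+\int_0^t\big(\partial_rZ_\ell(u,0)-\partial_rZ_{\ell+1}(u,0)\big)\,du+\int_0^t\lambda(u)A_\ell(u,0)\,du.\label{pde2}
\end{align}
A solution is \emph{classical} if every $Z_\ell(t,\cdot)$ is continuously differentiable with bounded derivative.
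\end{definition}

\begin{remark}
The classical solutions are the solutions of \cite[Definition 3.1]{ALR15}, since a function measurable in $t$ and continuous in $r$ is jointly measurable. That definition presupposes that each $Z^0_\ell$ is continuously differentiable, which the assumptions do not guarantee. For instance, if every server starts with one job of age $0$, then $Z^0_1=\Gb$, and the shifted exponential tail $\Gb(x)=\min(1,e^{1-2x})$ has a corner. We obtain a solution in every case, and a classical one whenever the definition in \cite{ALR15} applies.
\end{remark}

\section{Main Results}\label{sec_main}

For a sequence $F=(F_\ell;\ell\ge1)$ of functions of $(t,r)$, or of $t$ alone, let
\[
\|F\|_T\doteq\sup\big\{2^{-\ell}|F_\ell(t,r)|:\ \ell\ge1,\ t,r\ge0,\ t+r\le T\big\}.
\]
The letter $C$ denotes finite constants that depend only on $T$, $H$, $\Lambda(T)$ and $\sup_Nc_N$.

\subsection{Uniqueness of the Solution}

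\begin{theorem}\label{thm_uniq}
Under Assumption \ref{asm_serv}, for every locally integrable $\lambda\ge0$ and every $Z^0$, there is at most one solution of the hydrodynamic PDE with data $(\lambda,Z^0)$.
\end{theorem}

\subsection{Convergence of the State Descriptor}

\begin{theorem}\label{thm_conv}
Let Assumptions \ref{asm_arr}--\ref{asm_init} hold.
\begin{enumerate}
\item[(a)] Almost surely, each $\ZN_\ell$ converges locally uniformly on $[0,\infty)^2$, and the limit $Z$ is the unique solution of the hydrodynamic PDE with data $(\lambda,Z^0)$. It is classical if every $Z^0_\ell$ is continuously differentiable.
\item[(b)] Fix $T>0$ and let $\delta_N\doteq\sup_{\ell\ge1,\,r\le T}2^{-\ell}|\ZN_\ell(0,r)-Z^0_\ell(r)|$. Almost surely, for all large $N$,
\[
\|\ZN-Z\|_T\le C\Big(\delta_N+|c_N-1|+\sqrt{(\log N)/N}\Big).
\]
\item[(c)] If the initial queue lengths are exchangeable and $\sum_{\ell}\sup_N\PP\{X^{(N),1}(0)\ge\ell\}<\infty$, then $\sum_{\ell}\sup_N\EE[\ZN_\ell(t,0)]<\infty$ for every $t\ge0$.
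\end{enumerate}
\end{theorem}

Theorem \ref{thm_uniq} and parts (a) and (c) of Theorem \ref{thm_conv} contain Theorems 4.1 and 4.2 of \cite{ALR15}.

\subsection{More General Arrivals}

The next statement is not needed for the theorems above. It covers, for example, a renewal process run at $N$ times its speed.

\begin{proposition}\label{prop_arr}
In place of Assumption \ref{asm_arr}, let $E^{(N)}$ be any simple, locally finite point process with $E^{(N)}(0)=0$. Suppose that, for some locally integrable $\lambda\ge0$ and every $T$,
\[
\eta_N\doteq\sup_{t\le T}|E^{(N)}(t)/N-\Lambda(t)|\to0\quad\text{almost surely}.
\]
Then parts (a) and (b) of Theorem \ref{thm_conv} hold, with $\eta_N$ in place of $|c_N-1|$.
\end{proposition}

\section{Proofs of Main Theorems}\label{sec_proof}

Section \ref{sec_stab} is deterministic, and proves stability and uniqueness. Sections \ref{sec_rates} and \ref{sec_noise} show that the network nearly solves the equations. Section \ref{sec_conv} combines the two facts.

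\subsection{Stability and the Proof of the Uniqueness Theorem}\label{sec_stab}

Call $(Z,D)$ a \emph{pair} if, for every $\ell\ge1$, $Z_\ell$ is a Borel function on $[0,\infty)^2$ with $|Z_\ell|\le1$, and $D_\ell$ is a locally absolutely continuous function on $[0,\infty)$ with $D_\ell(0)=0$. No relation between $Z$ and $D$ is assumed. The \emph{input} $(P,Q)$ of the pair is defined by
\begin{align}
P_\ell(t,r)&\doteq Z_\ell(t,r)-\int_0^t\Gb(t+r-u)\,dD_{\ell+1}(u)-\int_0^t\lambda(u)A_\ell(u,t+r-u)\,du,\label{def_P}\\
Q_\ell(t)&\doteq Z_\ell(t,0)+D_\ell(t)-D_{\ell+1}(t)-\int_0^t\lambda(u)A_\ell(u,0)\,du.\label{def_Q}
\end{align}
Thus $Z$ solves the PDE exactly when it belongs to a pair with $D_\ell'=-\partial_rZ_\ell(\cdot,0)$ almost everywhere and
\begin{equation}\label{exact}
P_\ell(t,r)=Z^0_\ell(t+r),\qquad Q_\ell(t)=Z^0_\ell(0).
\end{equation}

\begin{lemma}\label{lem_stab}
Given two pairs, let $\Delta$ denote the difference between corresponding quantities. For every $T>0$,
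\[
\|\Delta Z\|_T+\|\Delta D\|_T\le6\,e^{10HT+66\Lambda(T)}\big(\|\Delta P\|_T+\|\Delta Q\|_T\big).
\]
\end{lemma}

\begin{proof}
Integration by parts turns \eqref{def_P} into
\begin{equation}\label{eq_Z}
\begin{split}
Z_\ell(t,r)={}&P_\ell(t,r)+\Gb(r)D_{\ell+1}(t)-\int_0^tg(t+r-u)D_{\ell+1}(u)\,du\\
&+\int_0^t\lambda(u)A_\ell(u,t+r-u)\,du .
\end{split}
\end{equation}
Put $r=0$ and substitute into \eqref{def_Q}. The term $D_{\ell+1}(t)$ cancels, leaving
\begin{equation}\label{eq_D}
D_\ell(t)=Q_\ell(t)-P_\ell(t,0)+\int_0^tg(t-u)D_{\ell+1}(u)\,du+\int_0^t\lambda(u)\big(A_\ell(u,0)-A_\ell(u,t-u)\big)\,du .
\end{equation}

We may assume that $\varepsilon\doteq\|\Delta P\|_T+\|\Delta Q\|_T$ is finite. For $t\le T$, define the nondecreasing functions
\[
z(t)\doteq\sup\big\{2^{-\ell}|\Delta Z_\ell(s,r)|:\ell\ge1,\ s\le t,\ s+r\le T\big\},\qquad w(t)\doteq\|\Delta D\|_t .
\]
Clearly $z\le1$. Also $w(T)<\infty$, because $\Delta D_1$ is continuous and \eqref{def_Q} gives $|\Delta D_{\ell+1}-\Delta D_\ell|\le2^\ell\varepsilon+2+2\Lambda(T)$ on $[0,T]$.

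For $\ell\ge2$ and $u+r\le T$, each of the two factors of $A_\ell(u,r)$ has modulus at most $2$, and differs between the pairs by at most $(2^{\ell-1}+2^\ell)z(u)$. Hence $|\Delta A_\ell(u,r)|\le6\cdot2^\ell z(u)$. This also holds for $\ell=1$, since $|\Delta A_1(u,r)|\le4z(u)$. Now take differences in \eqref{eq_Z} and \eqref{eq_D}, using $\int g=1$ in the first and $g\le H$ in the second:
\[
z(t)\le\varepsilon+4w(t)+6\int_0^t\lambda z\,du,\qquad
w(t)\le\varepsilon+2H\int_0^tw\,du+12\int_0^t\lambda z\,du .
\]
Adding five times the second inequality to the first gives
\[
z(t)+w(t)\le6\varepsilon+\int_0^t(10H+66\lambda)(z+w)\,du ,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_uniq}]
Two solutions with the same data give two pairs with the same input \eqref{exact}. By Lemma \ref{lem_stab} they coincide.
\end{proof}

\subsection{Routing and Departure Rates}\label{sec_rates}

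In this subsection and the next we drop the superscript $N$ from lengths and ages, and write $S_\ell(t)\doteq\ZN_\ell(t,0)$ and $S_0\doteq1$. An \emph{event} is an arrival to, or a departure from, a specified server, so there are $2N$ types of event. A bounded time interval contains only finitely many events. Let $K_e(t)$ count those of type $e$ up to time $t$, and let $(\mathcal F_t)$ be the filtration generated by these counts and by the initial lengths and ages. Define
\[
\rho_e(t)\doteq
\begin{cases}
h(a^i(t))\,\ind{X^i(t)\ge1}&\text{for a departure from }i,\\
c_N\lambda(t)\big(S_k(t)+S_{k+1}(t)\big),\quad k=X^i(t),&\text{for an arrival to }i.
\end{cases}
\]

\begin{lemma}\label{lem_rates}
For each $e$, the process $K_e(t)-\int_0^t\rho_e(u)\,du$ is a local martingale, and $\sum_e\rho_e\le N(H+c_N\lambda)$.
\end{lemma}

\begin{proof}
An arriving job joins a queue of length $k$ with probability $S_k^2-S_{k+1}^2$. This is shared equally among $N(S_k-S_{k+1})$ queues, so each is chosen with probability $(S_k+S_{k+1})/N$. These probabilities sum to one over all servers, which gives the bound on $\sum_e\rho_e$.

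Let $\tau$ be $0$ or the time of the $n$th event. We claim that, given $\mathcal F_\tau$, the residual service times have tails $\psi(a^i(\tau),\cdot)$, the later arrivals, routing choices and unstarted service times have their original laws, and all of these are independent. This is assumed at time $0$. It passes from one event to the next, because learning which of several independent clocks rings first, and when, reveals about the others only that they have not yet rung. A service clock that has survived a further time $s$ has tail $\psi(a,s+\cdot)/\psi(a,s)=\psi(a+s,\cdot)$, and a job entering service brings a fresh clock with tail $\Gb=\psi(0,\cdot)$. This proves the claim.

The clocks have densities, so no two events coincide. Given $\mathcal F_\tau$, the next event has type $e$ and falls in $dt$ with probability
\[
\rho_e(t)\exp\Big(-\int_\tau^t\sum_{e'}\rho_{e'}(u)\,du\Big)\,dt,
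\]
where the rates are evaluated with the lengths frozen and the ages of busy servers increasing at unit speed. For a marked point process, the intensity of type $e$ between consecutive points equals this conditional density divided by the conditional probability of no point in $(\tau,t)$; see \cite{Jac75} or \cite[Chapter III, Theorem T7]{Bre81}. The ratio is $\rho_e(t)$.
\end{proof}

We record the standard exponential bound that follows. Fix $T>0$, and set
\[
\theta\doteq\sqrt{(\log N)/N}\le1,\qquad \kappa\doteq HT+\Lambda(T)\sup_Nc_N .
\]
For predictable processes $\xi_e$ with $|\xi_e|\le1$, let
\begin{equation}\label{def_M}
M(t)\doteq\sum_e\int_0^t\xi_e\,(dK_e-\rho_e\,du).
\end{equation}
The process $L(t)\doteq\exp\big(\theta M(t)-\sum_e\int_0^t(\mathrm e^{\theta\xi_e}-1-\theta\xi_e)\rho_e\,du\big)$ satisfies $dL=L_-\sum_e(\mathrm e^{\theta\xi_e}-1)(dK_e-\rho_e\,dt)$. It is therefore a nonnegative local martingale starting at $1$, and $\PP\{\sup L\ge N^4\}\le N^{-4}$. Since $\mathrm e^y-1-y\le y^2$ for $|y|\le1$, we have $L\ge\exp(\theta M-\kappa\log N)$ on $[0,T]$. Applying this to both $M$ and $-M$ gives
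\begin{equation}\label{tail}
\PP\Big\{\sup_{t\le T}|M(t)|/N>(\kappa+4)\theta\Big\}\le2N^{-4}.
\end{equation}

\subsection{The Network as an Approximate Solution}\label{sec_noise}

Complete $\ZN$ to a pair by setting
\[
\DN_\ell(t)\doteq\frac1N\int_0^t\sum_{i=1}^N\ind{X^i(u)\ge\ell}\,h(a^i(u))\,du .
\]
This function is nondecreasing and $H$-Lipschitz. Because idle servers have age $0$, the routing terms \eqref{def_A} of $\ZN$ can be written, for every $\ell\ge1$, as
\begin{equation}\label{AN}
A^{(N)}_\ell(t,r)=\frac{S_{\ell-1}(t)+S_\ell(t)}N\sum_{i=1}^N\ind{X^i(t)=\ell-1}\,\psi(a^i(t),r).
\end{equation}
The coefficients of the terms $\psi(a^i(t),r)$ add up to $S_{\ell-1}^2-S_\ell^2\le1$. Hence $A^{(N)}_\ell$, like $\ZN_\ell$, takes values in $[0,1]$ and is $H$-Lipschitz in $r$. Let $(P^{(N)},Q^{(N)})$ be the input of $(\ZN,\DN)$, and define the errors
\[
p^{(N)}_\ell(t,r)\doteq P^{(N)}_\ell(t,r)-\ZN_\ell(0,t+r),\qquad q^{(N)}_\ell(t)\doteq Q^{(N)}_\ell(t)-\ZN_\ell(0,0).
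\]

\begin{lemma}\label{lem_noise}
Fix $T>0$. Almost surely, for all large $N$,
\[
\|p^{(N)}\|_T+\|q^{(N)}\|_T\le C\Big(|c_N-1|+\sqrt{(\log N)/N}\Big).
\]
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ and $x\le T$. For $t\le x$, consider the scalar process
\[
N\ZN_\ell(t,x-t)=\sum_i\ind{X^i(t)\ge\ell}\,\psi^i(t),\qquad\psi^i(t)\doteq\frac{\Gb(a^i(t)+x-t)}{\Gb(a^i(t))}.
\]
It changes in three ways, where jumps are expressed through the state just before the event.
\begin{itemize}
\item Between events, the numerator of $\psi^i$ is constant at each busy server. The process is absolutely continuous there, and grows at rate $\sum_i\ind{X^i\ge\ell}\,h(a^i)\psi^i$.
\item A departure from $i$ changes it by $\ind{X^i\ge\ell+1}\,\Gb(x-t)-\ind{X^i\ge\ell}\,\psi^i$.
\item An arrival to $i$ changes it by $\ind{X^i=\ell-1}\,\psi^i$.
\end{itemize}
These jump sizes are predictable and lie in $[-1,1]$. Use them as the $\xi_e$ in \eqref{def_M}, with $\xi_e=0$ after time $x$, and call the result $M_{\ell,x}$. When each jump is multiplied by its rate, the negative departure terms cancel the growth between events. By \eqref{AN}, the remaining drift is
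\[
N\Gb(x-t)\,d\DN_{\ell+1}(t)+Nc_N\lambda(t)A^{(N)}_\ell(t,x-t)\,dt .
\]
Comparison with \eqref{def_P} gives
\begin{equation}\label{err_p}
p^{(N)}_\ell(t,x-t)=\frac{M_{\ell,x}(t)}N+(c_N-1)\int_0^t\lambda(u)A^{(N)}_\ell(u,x-u)\,du .
\end{equation}
Similarly, $NS_\ell$ rises by one at an arrival to a queue of length $\ell-1$, falls by one at a departure from a queue of length $\ell$, and is otherwise constant. So, for some $M_\ell$ of the form \eqref{def_M},
\begin{equation}\label{err_q}
q^{(N)}_\ell(t)=\frac{M_\ell(t)}N+(c_N-1)\int_0^t\lambda(u)A^{(N)}_\ell(u,0)\,du .
\end{equation}

Apply \eqref{tail} to $M_{\ell,x}$ and $M_\ell$ for $\ell\le N$ and $x\in\{T/N,2T/N,\dots,T\}$. The exceptional probabilities total at most $4N^{-2}$. By the Borel--Cantelli lemma, almost surely for all large $N$, both \eqref{err_p} and \eqref{err_q} have modulus at most $(\kappa+4)\theta+|c_N-1|\Lambda(T)$ for all these $\ell$ and $x$, uniformly in $t$.

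Finally, \eqref{def_P} and \eqref{def_Q} show that $|p^{(N)}_\ell|$ and $|q^{(N)}_\ell|$ are at most $R\doteq2+HT+\Lambda(T)$ for $t\le T$, and that $p^{(N)}_\ell(t,\cdot)$ is $HR$-Lipschitz. Rounding $x=t+r$ up to the grid thus costs at most $HRT/N$, and the indices $\ell>N$ contribute at most $2^{-N}R$ to each norm.
\end{proof}

\subsection{Proof of the Convergence Theorem}\label{sec_conv}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
For (a) and (b), fix an outcome for which Assumption \ref{asm_init} holds and the conclusion of Lemma \ref{lem_noise} holds for every integer $T$, and for the value of $T$ in (b).

\medskip\noindent\emph{Step 1: Convergence.}
The functions $\ZN_\ell(0,\cdot)$ are $H$-Lipschitz and bounded by $1$, so their pointwise convergence implies $\delta_N\to0$. By Lemma \ref{lem_noise}, the inputs $(P^{(N)},Q^{(N)})$ then converge in $\|\cdot\|_T$ to the right-hand sides of \eqref{exact}. By Lemma \ref{lem_stab}, the sequence $(\ZN,\DN)$ is Cauchy in $\|\cdot\|_T$ for every $T$. Let $(Z,D)$ be its limit. The functions $D_\ell$, $Z_\ell(t,\cdot)$ and $A_\ell(t,\cdot)$ are again $H$-Lipschitz, and $(Z,D)$ is a pair. Passing to the limit in \eqref{eq_Z} and \eqref{def_Q} shows that its input is \eqref{exact}. Lemma \ref{lem_stab}, applied to $(\ZN,\DN)$ and $(Z,D)$, now gives (b).

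\medskip\noindent\emph{Step 2: The boundary derivative.}
By \eqref{exact}, we have $P_\ell(t,r)=P_\ell(t+r,0)$ and $Q_\ell(t)=Q_\ell(t+r)$. Write out both identities and eliminate $Z_\ell(t+r,0)$ to get
\begin{multline*}
\big[Z_\ell(t,r)-Z_\ell(t,0)\big]+\big[D_\ell(t+r)-D_\ell(t)\big]\\
=\int_t^{t+r}G(t+r-u)\,dD_{\ell+1}(u)+\int_t^{t+r}\lambda(u)\big(A_\ell(u,0)-A_\ell(u,t+r-u)\big)\,du .
\end{multline*}
The right side has modulus at most $Hr\int_t^{t+r}(H+\lambda(u))\,du$, which is $o(r)$ as $r\downarrow0$. Hence $\partial_rZ_\ell(t,0)=-D_\ell'(t)$ wherever $D_\ell$ is differentiable, and so for almost every $t$. Thus $Z$ solves the PDE. It is the only solution by Theorem \ref{thm_uniq}.

\medskip\noindent\emph{Step 3: Smoothness.}
Suppose that every $Z^0_\ell$ is continuously differentiable. Fix $m$, and let $y(t,x)\doteq(Z_\ell(t,x-t))_{\ell\le m}$ for $t\le x$. Regard $D$ and the functions $Z_\ell(\cdot,0)$ as known. Then \eqref{pde1} is a linear system
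\[
y(t,x)=y(0,x)+\int_0^t\big(B(u)y(u,x)+\Gb(x-u)b(u)\big)\,du,
\]
whose matrix $B$ and vector $b$ are locally integrable and do not depend on $x$. If $\Phi$ is its fundamental matrix, with $\Phi(0)=I$, then
\[
y(t,x)=\Phi(t)\Big(y(0,x)+\int_0^t\Gb(x-u)\Phi(u)^{-1}b(u)\,du\Big).
\]
As a function of $x\ge t$, the last integral is a primitive of $-\int_0^tg(x-u)\Phi(u)^{-1}b(u)\,du$. This is continuous in $x$, being the convolution of a bounded function with an integrable one. So $Z_\ell(t,\cdot)$ is continuously differentiable, and its derivative is bounded by $H$ by Step 1. This completes (a).

\medskip\noindent\emph{Step 4: Summability.}
A queue can gain a job only when it is sampled. The number of jobs that sample a given server during $[0,t]$ is Poisson with mean at most $2\Lambda(t)\sup_Nc_N$. Let $\Pi$ be Poisson with this last mean. By exchangeability of the initial lengths,
\[
\EE\big[\ZN_\ell(t,0)\big]=\frac1N\sum_{i=1}^N\PP\{X^{(N),i}(t)\ge\ell\}\le\PP\{X^{(N),1}(0)\ge\ell/2\}+\PP\{\Pi\ge\ell/2\}.
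\]
Taking the supremum over $N$ and summing over $\ell$ proves (c).
\end{proof}

\subsection{Proof of Proposition \ref{prop_arr}}

\begin{proof}
Steps 1--3 used the law of the arrivals only through Lemma \ref{lem_noise}, so it suffices to prove that lemma with $\eta_N$ in place of $|c_N-1|$. Condition on $E^{(N)}$, and suppose that $E^{(N)}(T)\le(\Lambda(T)+1)N$, as is almost surely true for large $N$. The induction in Lemma \ref{lem_rates} is unchanged when the arrival times are deterministic, and gives the same departure intensities and routing probabilities. With $f(u)\doteq A^{(N)}_\ell(u,x-u)$, identity \eqref{err_p} becomes
\[
p^{(N)}_\ell(t,x-t)=\frac{M^{\rm dep}(t)+M^{\rm arr}(t)}N+\int_{(0,t]}f(u-)\,d\big(E^{(N)}/N-\Lambda\big)(u).
\]
Here $M^{\rm dep}$ is the departure part of \eqref{def_M}, and satisfies \eqref{tail} with $\kappa=HT$. The term $M^{\rm arr}$ sums, over arrivals, the jump minus its conditional mean. It is a martingale with $n\le(\Lambda(T)+1)N$ increments, each of modulus at most $1$. The Azuma--Hoeffding inequality \cite{Hoe63}, $\PP\{\max|M^{\rm arr}|>y\}\le2\exp(-y^2/(2n))$, therefore gives \eqref{tail} for $M^{\rm arr}$ with another constant.

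By \eqref{AN}, $f$ takes values in $[0,1]$, is $H$-Lipschitz between events, and jumps by at most $3/N$ at each event. Almost surely, for large $N$, there are at most $CN$ events in $[0,T]$: for the departures, apply \eqref{tail} with $\xi_e=1$. The total variation of $f$ is then at most $C$, and integration by parts bounds the last integral by $C\eta_N$. The same argument with $f(u)=A^{(N)}_\ell(u,0)$ handles $q^{(N)}_\ell$. The union bound and the passage from the grid are as in Lemma \ref{lem_noise}.
\end{proof}

\section{Discussion and Future Work}\label{sec_disc}

We have taken $d=2$, as in \cite{ALR15}. For $SQ(d)$, a given queue of length $k$ is chosen with probability $\pi_d(S_k,S_{k+1})/N$, where $\pi_d(x,y)\doteq\sum_{j=0}^{d-1}x^jy^{d-1-j}$. In \eqref{def_A} one accordingly replaces $1-Z_1(t,0)^2$ by $1-Z_1(t,0)^d$, and the first factor of $A_\ell$ by $\pi_d(Z_{\ell-1}(t,0),Z_\ell(t,0))$, as in \cite{AR19}. Since $\pi_d$ is bounded and Lipschitz on $[-1,1]^2$, only the constants in the proofs change. The limits of the queue length distribution and of the mean virtual waiting time are deduced in \cite{ALR15} from the convergence theorem, and we have not repeated those deductions.

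The bound on the hazard rate controls both the total event rate and the modulus of continuity in $r$. It would be interesting to find an equally short argument for the unbounded hazard rates allowed in \cite{AR19}. Also, the constant in Lemma \ref{lem_stab} grows exponentially with the horizon, so the convergence of stationary distributions would require a different estimate.

\end{document}
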